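\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\rem}{\ell_2 \left( \frac{1}{n} \right)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{Two-spectra inverse problems via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A55, 34B07, 34B20, 34B24, 34L40}

\keywords{two spectra, Weyl function, Herglotz--Nevanlinna function, eigenparameter-dependent boundary conditions}

\begin{document}

\begin{abstract}
We give a short proof of Guliyev's two-spectra theorem for Schr\"{o}dinger operators with rational Herglotz--Nevanlinna functions in the boundary conditions. The two spectra determine the sum of a Weyl function and a boundary coefficient, and the solutions of the inverse problem correspond to the ways of sharing the poles of this sum between its two terms.
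\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result} \label{sec:introduction}

Borg~\cite{B46} discovered that two spectra of the equation
\begin{equation} \label{eq:SL}
  -y''(x) + q(x) y(x) = \lambda y(x), \qquad 0 < x < \pi,
\end{equation}
taken with the same boundary condition at one endpoint and different conditions at the other, determine the potential $q$. The pairs of sequences arising in this way were characterized by Levitan and Gasymov~\cite{LG64} for Robin conditions, and by Marchenko and Ostrovskii~\cite{MO75}, \cite{M86} for the Dirichlet and Dirichlet--Neumann spectra. Distributional potentials are treated in~\cite{HM04}.

For boundary conditions involving the eigenvalue parameter, uniqueness theorems can be found in~\cite{BBW04}, and the case of one condition linear in this parameter is settled in~\cite{G05}. Reconstruction and stability for other spectral data have been studied more recently in~\cite{CB23}, \cite{B25}. Our subject is the complete solution of the two-spectra problem obtained by Guliyev~\cite{G20b} for the conditions
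\begin{equation} \label{eq:boundary}
  \frac{y'(0)}{y(0)} = -f(\lambda), \qquad \frac{y'(\pi)}{y(\pi)} = F(\lambda).
\end{equation}
Here $q \in \mathscr{L}_2(0, \pi)$ is real, $f$ is a rational Herglotz--Nevanlinna function,
\begin{equation*}
  f(\lambda) = h_0 \lambda + h + \sum_{j=1}^d \frac{\delta_j}{h_j - \lambda}, \qquad h_0 \ge 0, \quad h \in \mathbb{R}, \quad \delta_j > 0, \quad h_1 < \ldots < h_d,
\end{equation*}
and $F$ is a function of the same kind or $F = \infty$. An infinite value of $f$ or $F$ stands for the Dirichlet condition.

As in~\cite{G20b}, $\mathscr{P}(q, f, F)$ is the problem (\ref{eq:SL})-(\ref{eq:boundary}), and $\ell_2(1/n)$ is any sequence $x_n$ with $\sum |n x_n|^2 < \infty$. In asymptotic formulas finitely many terms are disregarded. Two sequences interlace if $\lambda_0 < \mu_0 < \lambda_1 < \mu_1 < \ldots$ or $\mu_0 < \lambda_0 < \mu_1 < \lambda_1 < \ldots$.

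\begin{theorem}[Guliyev] \label{thm:main}
Let $\{ \lambda_n \}_{n \ge 0}$ and $\{ \mu_n \}_{n \ge 0}$ be disjoint increasing sequences. There exist $q$, $f$, $F$ and a real $\alpha \ne 0$ for which they are the spectra of $\mathscr{P}(q, f, F)$ and $\mathscr{P}(q, f + \alpha, F)$ precisely when they interlace and
\begin{equation} \label{eq:asymptotics}
\begin{gathered}
  \sqrt{\lambda_n} = n - L + \frac{\sigma}{\pi n} + \rem, \\
  \sqrt{\lambda_n} - \sqrt{\mu_n} = (n - L)^{-2r-1} \left( \nu + \rem \right),
\end{gathered}
\end{equation}
where $\sigma$ and $\nu \ne 0$ are real, $r \in \{0, 1\}$, and $2L - r$ is an integer not less than $-1$. In that case the quadruples $(q, f, F, \alpha)$ with these spectra correspond bijectively to the sets of at most $L + (1 - r)/2$ nonnegative integers.
\end{theorem}

The restriction on $2L - r$ says that $L \ge -1/2$ is an integer or half-integer and $(L, r) \ne (-1/2, 1)$. We also recover the uniqueness statement of~\cite{G20b}.

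\begin{corollary} \label{cor:uniqueness}
Two disjoint spectra and the set of poles of $f$ determine $q$, $f$, $F$ and $\alpha$.
\end{corollary}

The proof in~\cite{G20b} rests on the direct and inverse theory of eigenvalues and norming constants of $\mathscr{P}(q, f, F)$ developed in~\cite{G20a}. Once that theory has produced a problem, one must still show that $f$ has the intended poles, which takes moment identities and a Hankel system, and that the second spectrum is the given one.

We use neither~\cite{G20a} nor norming constants, and both verifications become unnecessary. If $m$ is the Weyl function of $(q, F)$, the two spectra are the sets on which $w = m + f$ equals $0$ and $-\alpha$. They determine $w$ and $\alpha$. One reads off $f$ from the partial fraction expansion of $w$, the only freedom being the choice of the poles given to $f$. What is left is $m$. Deleting its first zero and interchanging zeros and poles finitely many times leads to the classical problem with constant boundary conditions (Theorem~\ref{thm:classical}). That theorem is the only inverse spectral result we quote. Apart from textbook facts, the only other input is the classical lemma on zeros (Lemma~\ref{lem:MO}) from the same source, which is also needed in~\cite{G20b}.

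Several of the ideas have precedents. Sharing the poles of a sum of two Weyl functions is the mechanism of the three-spectra theorems of Pivovarchik~\cite{P99} and Gesztesy and Simon~\cite{GS99}. Closer still is the three-spectra problem for a string coupled to finitely many masses, solved by Albeverio, Hryniv and Mykytyuk~\cite{AHM07}. The deletion of a zero is the Darboux--Crum transformation~\cite{C55}, applied to rational boundary conditions by Binding, Browne and Watson~\cite{BBW02} and in~\cite{G20a}. It is pointed out in~\cite{G20b} that such transformations destroy the common boundary condition of the two problems. This obstacle disappears after $f$ has been split off, and a single involution then suffices. The use of the mean value theorem in~(\ref{eq:mvt}) is taken from~\cite{G20b}.

Section~\ref{sec:preliminaries} introduces the classes of functions with which we work. Necessity is proved in Section~\ref{sec:spectra}, and the rest of Theorem~\ref{thm:main} in Section~\ref{sec:inverse}. The facts about entire functions that are needed on the way are established in the appendix.

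\section{Preliminaries} \label{sec:preliminaries}

By a \emph{Herglotz function} we mean a function that is meromorphic in $\mathbb{C}$, is real on $\mathbb{R}$, and has nonnegative imaginary part in the upper half-plane. We recall three standard facts \cite[Chapter VII, \S 1]{L80}.
\begin{itemize}
\item[(H1)] A nonconstant Herglotz function takes real values only on $\mathbb{R}$. Its poles are real and simple, and its derivative is positive at all other real points.
\item[(H2)] A Herglotz function $w$ whose poles $\tau_n$ are bounded below has the form
\begin{equation*}
  w(\lambda) = c_0 \lambda + c_1 + \sum_n \delta_n \left( \frac{1}{\tau_n - \lambda} - \frac{\tau_n}{1 + \tau_n^2} \right),
\end{equation*}
where $\delta_n > 0$ and $c_0 = \lim_{\lambda \to -\infty} w(\lambda)/\lambda \ge 0$. So it remains Herglotz after subtraction of $c_0 \lambda$ or of a principal part.
\item[(H3)] If real entire functions $U$ and $V$ of order less than one are positive near $-\infty$, and their zeros $u_n$ and $v_n$ are simple and satisfy $u_0 < v_0 < u_1 < v_1 < \ldots$, then $V/U$ and $-U/V$ are Herglotz.
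\end{itemize}

For an integer $k$ put $e_k(z) := z^k \cos \pi (z + k/2)$. For real $a$ and $b$, let $\E_k(a, b)$ consist of the real entire functions $G$ such that $G(z^2)$ has exponential type at most $\pi$ and
\begin{equation} \label{eq:E}
  G(z^2) = a e_k(z) + b e_{k-1}(z) + z^{k-1} g(z), \qquad g \in \mathscr{L}_2(1, \infty).
\end{equation}
We write $\E_k(a)$ when $b$ is unspecified. Such functions can be handled like polynomials with two leading coefficients $a$ and $b$. These coefficients depend linearly on $G$, and since $-z^2 e_k = e_{k+2}$, we have
\begin{equation} \label{eq:rules}
\begin{gathered}
  \E_k(a, b) \subset \E_{k+1}(0, a) \subset \E_{k+2}(0, 0), \\
  G \in \E_k(a, b) \iff (c - \lambda) G \in \E_{k+2}(a, b)
\end{gathered}
\end{equation}
for every real entire $G$ and every real $c$.

For $k \ge -1$, let $\M_k$ be the set of Herglotz functions $m = -B/A$, where $A \in \E_k(1, b)$ and $B \in \E_{k+1}(1, b)$ for some $b$, and $A$ and $B$ have no common zeros. By Lemma~\ref{lem:values}, such a function satisfies
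\begin{equation} \label{eq:m_infinity}
  m(-t^2) = -t + o(1), \qquad t \to +\infty.
\end{equation}
By (H1) and Lemma~\ref{lem:zeros}, its zeros $\theta_n$ and poles $\tau_n$ therefore satisfy
\begin{equation} \label{eq:theta_tau}
\begin{gathered}
  \theta_0 < \tau_0 < \theta_1 < \tau_1 < \ldots, \\
  \sqrt{\theta_n} = n - \frac{k}{2} + \frac{b}{\pi n} + \rem, \qquad \sqrt{\tau_n} = n - \frac{k-1}{2} + \frac{b}{\pi n} + \rem.
\end{gathered}
\end{equation}
In particular, the classes $\M_k$ are disjoint. The next lemma moves one pole at a time.

\begin{lemma} \label{lem:pole}
Let $k \ge -1$, $\tau \in \mathbb{R}$, $\delta > 0$, and let $m$ be a meromorphic function which is regular at $\tau$. Then $m \in \M_k$ if and only if $M := m + \delta/(\tau - \lambda) \in \M_{k+2}$.
\end{lemma}
\begin{proof}
Under either assumption both functions are Herglotz, by (H2). The formulas
\begin{equation*}
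  A_1 = (\tau - \lambda) A, \qquad B_1 = (\tau - \lambda) B - \delta A
\end{equation*}
relate the representations $m = -B/A$ and $M = -B_1/A_1$ by entire functions without common zeros. By~(\ref{eq:rules}), $A \in \E_k(1, b)$ if and only if $A_1 \in \E_{k+2}(1, b)$. In this case $A \in \E_{k+3}(0, 0)$, so $B \in \E_{k+1}(1, b)$ if and only if $B_1 \in \E_{k+3}(1, b)$.
\end{proof}

Write $f = f_\uparrow / f_\downarrow$ and $F = F_\uparrow / F_\downarrow$ with coprime real polynomials, taking $F_\uparrow = -1$ and $F_\downarrow = 0$ if $F = \infty$. Let $\chi(x, \lambda)$ solve~(\ref{eq:SL}) with $\chi(\pi, \lambda) = F_\downarrow(\lambda)$ and $\chi'(\pi, \lambda) = F_\uparrow(\lambda)$. The \emph{Weyl function} of the pair $(q, F)$ is
\begin{equation*}
  m(\lambda) := \frac{\chi'(0, \lambda)}{\chi(0, \lambda)}.
\end{equation*}
Let $C(x, \lambda)$ and $S(x, \lambda)$ be the solutions with $C = S' = 1$ and $C' = S = 0$ at $x = 0$. One iteration of their Volterra equations (see, e.g., \cite[Section 1.1]{FY01}) gives the familiar estimates which, with $\omega := \frac{1}{2} \int_0^\pi q(x) \,\du x$, read
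\begin{equation} \label{eq:CS}
  S(\pi, \cdot) \in \E_{-1}(1, \omega), \quad C(\pi, \cdot),\, S'(\pi, \cdot) \in \E_0(1, \omega), \quad C'(\pi, \cdot) \in \E_1(1, \omega).
\end{equation}

\begin{lemma} \label{lem:weyl}
The Weyl function of $(q, F)$ belongs to some $\M_k$, and $k = -1$ if and only if $F = \infty$.
\end{lemma}
\begin{proof}
The functions $A := \chi(0, \cdot)$ and $B := -\chi'(0, \cdot)$ have no common zeros. Since Wronskians do not depend on $x$,
\begin{equation} \label{eq:AB}
  A = F_\downarrow S'(\pi, \cdot) - F_\uparrow S(\pi, \cdot), \qquad B = F_\downarrow C'(\pi, \cdot) - F_\uparrow C(\pi, \cdot).
\end{equation}
Put $k := \max \{ 2 \deg F_\downarrow, 2 \deg F_\uparrow - 1 \}$, where $\deg 0 = -\infty$. By~(\ref{eq:rules}) and~(\ref{eq:CS}), $A \in \E_k(a, b)$ and $B \in \E_{k+1}(a, b)$ with the same $a$ and $b$. The two numbers in the maximum cannot be equal, so $a \ne 0$ and we may divide by it. Finally, $m$ is Herglotz because
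\begin{equation*}
  \im \left( \chi'(0, \lambda) \overline{\chi(0, \lambda)} \right) = \im \left( F_\uparrow(\lambda) \overline{F_\downarrow(\lambda)} \right) + \im \lambda \int_0^\pi |\chi(x, \lambda)|^2 \,\du x. \qedhere
\end{equation*}
\end{proof}

\section{Properties of the two spectra} \label{sec:spectra}

Let $m \in \M_k$ be the Weyl function of $(q, F)$. The eigenvalues of $\mathscr{P}(q, f, F)$ are the zeros of
\begin{equation*}
  f_\downarrow \chi'(0, \cdot) + f_\uparrow \chi(0, \cdot) = f_\downarrow \chi(0, \cdot) (m + f).
\end{equation*}
The left-hand side vanishes at a common pole of $m$ and $f$, but not at a pole of only one of them. The same holds with $f + \alpha$ in place of $f$. Hence the two spectra are disjoint if and only if $m$ and $f$ have no common poles, and then they are the solution sets of
\begin{equation} \label{eq:levels}
  w(\lambda) = 0 \qquad \text{and} \qquad w(\lambda) = -\alpha
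\end{equation}
for $w := m + f$. Applying Lemma~\ref{lem:pole} to each of the $d$ poles of $f$, we find that
\begin{equation} \label{eq:w}
  w(\lambda) = h_0 \lambda + h + M(\lambda), \qquad h_0 \ge 0, \quad h \in \mathbb{R}, \quad M \in \M_{2L - r},
\end{equation}
where $r := \sgn h_0$ and $L$ is defined by $2L - r = k + 2d$. The necessity part of Theorem~\ref{thm:main} is thus contained in the following lemma.

\begin{lemma} \label{lem:direct}
Let $w$ be any function of the form~(\ref{eq:w}) with $r = \sgn h_0$, and let $\alpha \ne 0$ be real. Then the solutions $\lambda_n$ and $\mu_n$ of the two equations~(\ref{eq:levels}) interlace and satisfy~(\ref{eq:asymptotics}). Moreover, $1 + \alpha/w = \Psi/\Phi$, where $\Phi$ and $\Psi$ are the functions in $\E_{2L+1}(1)$ with the simple zeros $\lambda_n$ and $\mu_n$ respectively.
\end{lemma}
\begin{proof}
The Herglotz function $w$ increases from $-\infty$ to $+\infty$ to the left of its first pole and between any two consecutive poles. This proves interlacing.

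Write $M = -B/A$ as in the definition of $\M_{2L-r}$. Put $c := 1$ if $r = 0$ and $c := h_0$ if $r = 1$, and define $\Phi$ and $\Psi$ by
\begin{equation*}
  c \Phi = -wA = B - (h_0 \lambda + h) A, \qquad c \Psi = -(w + \alpha) A = c \Phi - \alpha A.
\end{equation*}
These functions have the required zeros and ratio, and they belong to $\E_{2L+1}(1)$ by~(\ref{eq:rules}). By Lemma~\ref{lem:zeros}, both sequences have asymptotics of the first kind in~(\ref{eq:asymptotics}). The mean value theorem gives $\Psi(\lambda_n) = (\lambda_n - \mu_n) \Psi'(\zeta_n)$ with $\zeta_n$ between $\lambda_n$ and $\mu_n$, so by Lemma~\ref{lem:values}
\begin{equation} \label{eq:mvt}
  \Psi(\lambda_n) = (-1)^{n+1} (n - L)^{2L} (\lambda_n - \mu_n) \left( \frac{\pi}{2} + \rem \right).
\end{equation}
On the other hand, $\Psi(\lambda_n) = -\alpha A(\lambda_n)/c$. If $r = 0$, then $A \in \E_{2L}(1)$. If $r = 1$, then $(h_0 \lambda_n + h) A(\lambda_n) = B(\lambda_n)$ and $B \in \E_{2L}(1)$. In both cases Lemma~\ref{lem:values} gives
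\begin{equation*}
  A(\lambda_n) = (-1)^n (n - L)^{2L - 2r} \left( \frac{1}{c} + \rem \right).
\end{equation*}
Comparing the two expressions for $\Psi(\lambda_n)$, we get, with $\nu := \alpha/(\pi c^2)$,
\begin{equation} \label{eq:difference}
  \lambda_n - \mu_n = (n - L)^{-2r} \left( 2\nu + \rem \right).
\end{equation}
Since $\sqrt{\lambda_n} + \sqrt{\mu_n} = 2(n - L)(1 + O(n^{-2}))$, this is equivalent to the second formula in~(\ref{eq:asymptotics}).
\end{proof}

\section{Inverse problem} \label{sec:inverse}

We recover $w$ and $\alpha$ from the spectra, then $q$ and $F$ from a Weyl function, and finally list the decompositions $w = m + f$.

\begin{lemma} \label{lem:inverse}
Let $\{ \lambda_n \}_{n \ge 0}$ and $\{ \mu_n \}_{n \ge 0}$ interlace and satisfy~(\ref{eq:asymptotics}), with parameters as in Theorem~\ref{thm:main}. Then they are the solution sets of~(\ref{eq:levels}) for exactly one pair $(w, \alpha)$ as in Lemma~\ref{lem:direct}.
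\end{lemma}
\begin{proof}
By Lemma~\ref{lem:zeros} there are $\Phi, \Psi \in \E_{2L+1}(1)$ with the simple zeros $\lambda_n$ and $\mu_n$. The sign of $\nu$ tells us which sequence comes first, and (H3) shows that in either case
\begin{equation*}
  N := \frac{\Phi - \Psi}{\pi \nu \Phi}
\end{equation*}
is Herglotz. It tends to zero at $-\infty$ by Lemma~\ref{lem:values}. Its residue at $\lambda_n$ is $-a_n$, where
\begin{equation*}
  0 < a_n = \frac{\Psi(\lambda_n)}{\pi \nu \Phi'(\lambda_n)} = (n - L)^{-2r} \left( \frac{2}{\pi} + \rem \right).
\end{equation*}
Here we have used Lemma~\ref{lem:values}, (\ref{eq:difference}), and~(\ref{eq:mvt}), whose derivation applies unchanged. By (H2), $N = \sum a_n / (\lambda_n - \lambda)$.

Put $c := 1$ if $r = 0$ and $c := \sum a_n$ if $r = 1$, and define
\begin{equation*}
  h_0 := rc, \qquad \alpha := \pi \nu c^2, \qquad A := \frac{\Phi N}{c} = \frac{\Phi - \Psi}{\pi \nu c}, \qquad B_0 := c \Phi + h_0 \lambda A.
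\end{equation*}
The function $\Phi \sum \lambda_n^r a_n / (\lambda_n - \lambda)$ equals $A$ if $r = 0$ and $B_0$ if $r = 1$. In both cases it is a combination of $\Phi$ and $\Psi$ with polynomial coefficients, so Lemma~\ref{lem:series} shows that it lies in $\E_{2L}(1)$. We also have $B_0 = \Phi$ if $r = 0$ and $-\lambda A = \Phi - B_0/c$ if $r = 1$. Hence, by~(\ref{eq:rules}),
\begin{equation*}
  A \in \E_{2L-r}(1, b), \qquad B_0 \in \E_{2L-r+1}(1, b')
\end{equation*}
for some $b$ and $b'$. With $h := b - b'$ we get $B := B_0 + hA \in \E_{2L-r+1}(1, b)$. The functions $A$ and $B$ have no common zeros, since $\Phi$ and $\Psi$ have none. Now
\begin{equation*}
  w := h_0 \lambda + h - \frac{B}{A} = -\frac{c \Phi}{A} = -\frac{c^2}{N}
\end{equation*}
is Herglotz, and $B/A = o(\lambda)$ as $\lambda \to -\infty$ by Lemma~\ref{lem:values}. So $-B/A$ is Herglotz by (H2), and $w$ has the form~(\ref{eq:w}). Since $w + \alpha = -c \Psi / A$, the equations~(\ref{eq:levels}) have the prescribed solutions.

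For uniqueness, note that by Lemma~\ref{lem:direct} the sequences determine $L$, $r$ and $w/\alpha$. The constant factor is then fixed by the coefficient of $t$ in
\begin{equation} \label{eq:w_infinity}
  w(-t^2) = -h_0 t^2 - t + h + o(1), \qquad t \to +\infty,
\end{equation}
which follows from~(\ref{eq:m_infinity}).
\end{proof}

We turn to the converse of Lemma~\ref{lem:weyl}. Its starting point is the classical two-spectra theorem, stated here with the endpoints interchanged. The uniqueness assertion goes back to Borg.

\begin{theorem}[{\cite{MO75}, \cite[Theorem 3.4.1]{M86}}] \label{thm:classical}
Suppose that $\{ \theta_n \}_{n \ge 0}$ and $\{ \tau_n \}_{n \ge 0}$ satisfy~(\ref{eq:theta_tau}) with $k = -1$ and a real $b$. Then there is exactly one real $q \in \mathscr{L}_2(0, \pi)$ for which they are the spectra of~(\ref{eq:SL}) under the conditions $y'(0) = y(\pi) = 0$ and $y(0) = y(\pi) = 0$ respectively.
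\end{theorem}

The induction step is supplied by a Darboux transformation which interchanges the Dirichlet and Neumann conditions at the origin.

\begin{lemma} \label{lem:darboux}
Let $\theta_0$ be the first zero of the Weyl function $m$ of $(q, F)$. Let $\Lambda \le \theta_0$, with strict inequality if $F = \infty$. Then $C(\cdot, \Lambda) > 0$ on $[0, \pi]$. With $p := C'(\cdot, \Lambda)/C(\cdot, \Lambda)$, put
\begin{equation} \label{eq:darboux}
  \widehat{q} := q - 2p', \qquad \widehat{F}(\lambda) := \frac{\Lambda - \lambda}{F(\lambda) - p(\pi)} - p(\pi).
\end{equation}
Then $\widehat{q} \in \mathscr{L}_2(0, \pi)$ is real, $\widehat{F}$ is a rational Herglotz function or $\infty$, and the Weyl function of $(\widehat{q}, \widehat{F})$ is $(\Lambda - \lambda)/m(\lambda)$. The same formulas, applied to $(\widehat{q}, \widehat{F})$ and $\Lambda$, return $(q, F)$.
\end{lemma}
\begin{proof}
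Let $\kappa$ be the first zero of $C(\pi, \cdot)$. By Sturm's oscillation theorem, $C(\cdot, \lambda) > 0$ on $[0, \pi]$ for $\lambda < \kappa$, and $C'(\pi, \kappa) < 0$. If $F = \infty$, then $\Lambda < \theta_0 = \kappa$, and $\widehat{F}$ is the constant $-p(\pi)$.

Otherwise, let $T$ be the least of $\kappa$ and the poles of $F$. On $(-\infty, T)$ the function $C'(\pi, \lambda)/C(\pi, \lambda) - F(\lambda)$ is continuous, and by~(\ref{eq:AB}) it has the same zeros as $m$. Since $F$ is nondecreasing there, this function tends to $+\infty$ as $\lambda \to -\infty$ and to $-\infty$ as $\lambda \to T$. Hence $\Lambda \le \theta_0 < T$, so that $C(\cdot, \Lambda) > 0$, and also $p(\pi) \ge F(\Lambda)$. Writing $F = H_0 \lambda + H + \sum \Delta_j/(H_j - \lambda)$, we see that
\begin{equation*}
  \frac{F(\lambda) - p(\pi)}{\lambda - \Lambda} = H_0 + \sum_j \frac{\Delta_j}{(H_j - \Lambda)(H_j - \lambda)} + \frac{p(\pi) - F(\Lambda)}{\Lambda - \lambda}
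\end{equation*}
is Herglotz. Its negative reciprocal $\widehat{F} + p(\pi)$ is therefore Herglotz or $\infty$.

In both cases $p' = q - \Lambda - p^2 \in \mathscr{L}_2(0, \pi)$. For $y := \chi' - p \chi$ this identity gives
\begin{equation*}
  y' = (\Lambda - \lambda) \chi - p y, \qquad -y'' + \widehat{q} y = \lambda y, \qquad \frac{y'}{y} = \frac{\Lambda - \lambda}{\chi'/\chi - p} - p,
\end{equation*}
and $y \not\equiv 0$ for $\lambda \ne \Lambda$. The last ratio equals $\widehat{F}$ at $x = \pi$. At $x = 0$ it equals $(\Lambda - \lambda)/m$, because $p(0) = 0$. Finally, the solution for $\widehat{q}$ at $\Lambda$ with initial values $1$ and $0$ is $1/C(\cdot, \Lambda)$. So the second application of~(\ref{eq:darboux}) uses $-p$ in place of $p$, and it returns $(q, F)$.
\end{proof}

\begin{lemma} \label{lem:realization}
Every $m \in \M_k$, $k \ge -1$, is the Weyl function of exactly one pair $(q, F)$.
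\end{lemma}
\begin{proof}
Let $m = -B/A$ have the zeros and poles~(\ref{eq:theta_tau}). If $k = -1$, then Lemma~\ref{lem:weyl} forces $F = \infty$. The Weyl function of $(q, \infty)$ is $-C(\pi, \cdot)/S(\pi, \cdot)$. By~(\ref{eq:CS}) and Lemma~\ref{lem:zeros}, it equals $m$ if and only if its zeros are $\theta_n$ and its poles are $\tau_n$. So the claim follows from Theorem~\ref{thm:classical}.

Let $k \ge 0$ and $\Lambda := \theta_0$. Then $\widehat{A} := B/(\Lambda - \lambda) \in \E_{k-1}(1, b)$, while $A \in \E_k(1, b)$. The zeros of $A$ and $\widehat{A}$ interlace as $\tau_0 < \theta_1 < \tau_1 < \ldots$, so by (H3)
\begin{equation*}
  \widehat{m} := \frac{\Lambda - \lambda}{m} = -\frac{A}{\widehat{A}} \in \M_{k-1}.
\end{equation*}
By induction, $\widehat{m}$ is the Weyl function of exactly one pair $(\widehat{q}, \widehat{F})$. Its first zero is $\tau_0 > \Lambda$, so Lemma~\ref{lem:darboux} transforms this pair into one with the Weyl function $m$. Conversely, any pair with the Weyl function $m$ has $F \ne \infty$. Lemma~\ref{lem:darboux} transforms it into $(\widehat{q}, \widehat{F})$, from which it can be recovered.
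\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:uniqueness}]
Necessity was shown in Section~\ref{sec:spectra}. Let the two sequences satisfy the conditions of the theorem, and take $w$ and $\alpha$ from Lemma~\ref{lem:inverse}. Let $\tau_0 < \tau_1 < \ldots$ be the poles of $w$, and $-\delta_0, -\delta_1, \ldots$ its residues.

By the first paragraph of Section~\ref{sec:spectra} and Lemma~\ref{lem:inverse}, a quadruple has the given spectra if and only if its last entry is this $\alpha$ and $w = m + f$, where the Weyl function $m$ of $(q, F)$ has no poles in common with $f$. In view of Lemmas~\ref{lem:weyl} and~\ref{lem:realization}, the quadruples thus correspond bijectively to the decompositions $w = m + f$ into a function $m \in \bigcup_{k \ge -1} \M_k$ and a rational Herglotz function $f$ without common poles.

In such a decomposition, (\ref{eq:m_infinity}) and~(\ref{eq:w_infinity}) fix the polynomial part of $f$, and each principal part of $f$ is a principal part of $w$. Hence
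\begin{equation*}
  f(\lambda) = h_0 \lambda + h + \sum_{i \in I} \frac{\delta_i}{\tau_i - \lambda}
\end{equation*}
for a finite set $I$ of nonnegative integers. By Lemma~\ref{lem:pole} and the disjointness of the classes, $w - f$ belongs to some $\M_k$ with $k \ge -1$ if and only if $2L - r - 2|I| \ge -1$, that is, $|I| \le L + (1 - r)/2$. The empty set is always allowed, which proves sufficiency. Since the poles of $f$ determine $I$, the corollary follows as well.
\end{proof}

The numbers $\tau_i$ are the zeros of $\Phi - \Psi$, so this correspondence is the same as the one in~\cite{G20b}.

\appendix
\section{Auxiliary results}

The function $g$ in~(\ref{eq:E}) is even or odd, and its only possible singularity is a pole at the origin. By the Paley--Wiener theorem, it is the sum of a polynomial in $1/z$ without constant term and a function $\int_{-\pi}^\pi u(x) e^{\iu z x} \,\du x$ with $u \in \mathscr{L}_2(-\pi, \pi)$. Consequently $g' \in \mathscr{L}_2(1, \infty)$, $g$ is bounded on every horizontal line other than $\mathbb{R}$, and $g(\iu t) = o(e^{\pi t})$ as $t \to +\infty$. By the Plancherel--P\'{o}lya inequality, $\sum |g(z_n)|^2 < \infty$ for every separated sequence $z_n \ge 1$. See \cite[Chapter 2]{Y01} for these facts.

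\begin{lemma} \label{lem:values}
If $G \in \E_k(a, b)$, then $G' \in \E_{k-1}(-\pi a/2)$ and
\begin{equation*}
  G(-t^2) = \tfrac{1}{2} t^{k-1} e^{\pi t} \left( at + b + o(1) \right), \qquad t \to +\infty.
\end{equation*}
If, in addition, $\zeta_n$ are real and $\sqrt{\zeta_n} = n - k/2 + O(1/n)$, then
\begin{equation*}
  G(\zeta_n) = (-1)^n \left( n - \frac{k}{2} \right)^k \left( a + \rem \right).
\end{equation*}
\end{lemma}
\begin{proof}
Combine the above properties of $g$ with the following three computations. First, $e_k'(z)/(2z) = -\frac{\pi}{2} e_{k-1}(z) - \frac{k}{2} e_{k-2}(z)$. Second, $2 e_k(\iu t) = t^k e^{\pi t} + (-t)^k e^{-\pi t}$. Third, at $z = \sqrt{\zeta_n}$ we have $e_k = (-1)^n (n - k/2)^k + O(n^{k-2})$ and $e_{k-1} = O(n^{k-2})$.
\end{proof}

The zeros are described by the lemma of Marchenko and Ostrovskii, which in our notation takes the following form.

\begin{lemma}[{\cite[Lemma 3.3]{MO75}, \cite[Lemma 3.4.2]{M86}}] \label{lem:MO}
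Let $k \in \{-1, 0\}$. A real entire function belongs to $\E_k(1, b)$ if and only if it equals
\begin{equation*}
  \pi^{-k} \prod_{n=0}^\infty \frac{\eta_n - \lambda}{\left( n - (k-1)/2 \right)^2}
\end{equation*}
for some sequence with
\begin{equation} \label{eq:eta}
  \sqrt{\eta_n} = n - \frac{k-1}{2} + \frac{b}{\pi n} + \rem.
\end{equation}
\end{lemma}

In the sources, membership in $\E_{-1}(1, b)$ and $\E_0(1, b)$ is written, respectively, as
\begin{equation*}
  z G(z^2) = \sin \pi z - \frac{4bz \cos \pi z}{4z^2 - 1} + \frac{g_1(z)}{z}, \qquad G(z^2) = \cos \pi z + \frac{b \sin \pi z}{z} + \frac{g_2(z)}{z}.
\end{equation*}
Here $g_1$ and $g_2$ are the cosine and sine transforms of functions in $\mathscr{L}_2(0, \pi)$, and $g_1(0) = 0$. The Paley--Wiener theorem shows that this is equivalent to~(\ref{eq:E}).

\begin{lemma} \label{lem:zeros}
Let $k \ge -1$. If the zeros of $G \in \E_k(1, b)$ are real and simple, then they form a sequence $\eta_0 < \eta_1 < \ldots$ satisfying~(\ref{eq:eta}). Conversely, every such sequence is the sequence of zeros of exactly one function in $\E_k(1)$, and this function lies in $\E_k(1, b)$.
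\end{lemma}
\begin{proof}
By Lemma~\ref{lem:values}, a function in $\E_k(1)$ has order $1/2$ and is positive near $-\infty$. By Hadamard's theorem it has infinitely many zeros. They determine it up to a constant factor, which is fixed by $a = 1$. Division by $\eta_0 - \lambda$ replaces $k$ by $k - 2$ according to~(\ref{eq:rules}), and so does the deletion of $\eta_0$ in~(\ref{eq:eta}). Both assertions therefore reduce to Lemma~\ref{lem:MO}.
\end{proof}

\begin{lemma} \label{lem:series}
Let $k \ge -1$, let $\Phi \in \E_{k+1}(1)$ have real simple zeros $\lambda_0 < \lambda_1 < \ldots$, and let $c_n = 2/\pi + \ell_2(1/n)$ be real. Put
\begin{equation*}
  E(\lambda) := \Phi(\lambda) \sum_{n=0}^\infty \frac{c_n}{\lambda_n - \lambda}.
\end{equation*}
If $E(z^2)$ has exponential type at most $\pi$, then $E \in \E_k(1)$.
\end{lemma}
\begin{proof}
If all $c_n$ equal $2/\pi$, then $E = -\frac{2}{\pi} \Phi'$ by Hadamard's theorem, and this function is in $\E_k(1)$ by Lemma~\ref{lem:values}. It thus suffices to show that $E_1 := E + \frac{2}{\pi} \Phi' \in \E_k(0)$. Put $\varepsilon_n := c_n - 2/\pi$, $s := \sum \varepsilon_n$, $z_n := \sqrt{\lambda_n}$ and $d_n := \varepsilon_n z_n / 2$. Then $z_n = n + O(1)$, $\{ d_n \} \in \ell_2$, and
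\begin{equation} \label{eq:R}
  -z^2 E_1(z^2) = \Phi(z^2) \left( s - R(z) - R(-z) \right), \qquad R(z) := \sum_{n=0}^\infty \frac{d_n}{z + z_n}.
\end{equation}

Fix $\gamma > \max |\im z_n|$. On the line $\im z = \gamma$ the function
\begin{equation*}
  \sum_{n=0}^\infty \frac{d_n}{z + n} = -\iu \int_0^\infty e^{\iu z x} \sum_{n=0}^\infty d_n e^{\iu n x} \,\du x
\end{equation*}
is square integrable by Plancherel's theorem, since the inner sum is periodic and locally in $\mathscr{L}_2$. It differs from $R$ by $O \left( \sum |d_n| |z + n|^{-2} \right)$. By the Cauchy--Schwarz inequality, the square of this error is $O \left( \sum |d_n|^2 |z + n|^{-2} \right)$, which is integrable along the line. Thus $R$ is square integrable on $\im z = \gamma$, and in the same way on $\im z = -\gamma$.

On the first of these lines $\Phi(z^2) = e_{k+1}(z) + O(|z|^k)$. So~(\ref{eq:R}) shows that
\begin{equation*}
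  g(z) := z^{1-k} \left( E_1(z^2) - s e_{k-1}(z) \right)
\end{equation*}
is square integrable there. After subtraction of its principal part at the origin, $g$ is entire and of exponential type. By the Paley--Wiener theorem it is then square integrable on $\mathbb{R}$ as well. Hence $E_1 \in \E_k(0, s)$.
\end{proof}

\end{document}
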